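\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{open}[theorem]{Open question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\UU}{\mathbb U}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Lebesgue spectrum beyond constant length:\\
Rudin--Shapiro substitutions with an irrational inflation factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
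The primitive substitutions known to have an absolutely continuous spectral component have constant length, up to topological conjugacy. We show that other examples exist. We give a substitution on $32$ letters with inflation factor $2+\sqrt2$ whose fixed point, coded by eighth roots of unity, has vanishing correlations of order $2$. Its shift and its self-similar tiling flow both have a Lebesgue component. A variant on $48$ letters has a Lebesgue component and is weakly mixing, so that no non-trivial system of constant length is even a measurable factor of it. We also prove that every real multiquadratic field is generated by the inflation factor of a weakly mixing self-similar tiling with a Lebesgue component. The proofs rest on a weighted form of the fibre argument of Marcovici, Stoll and Tahay~\cite{MST}.

\medskip\noindent
\emph{Keywords:} substitutions, Rudin--Shapiro sequences, difference matrices, correlations, absolutely continuous spectrum, diffraction
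\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A substitution on a finite alphabet is a rule that replaces each letter by a non-empty word. When it is primitive, iterating the rule produces words whose lengths grow like $\lambda^n$, for an algebraic integer $\lambda$ called the \emph{inflation factor}. These words define a shift dynamical system, and also a family of self-similar tilings of the line. If every letter is replaced by exactly $k$ letters, the substitution has \emph{constant length} and $\lambda=k$. General references are the books of Queff\'elec~\cite{Qu10} and of Baake and Grimm~\cite{BG13}.

Absolutely continuous spectrum is typical of random sequences, but a few substitutions have it too. The first example is that of Rudin and Shapiro. Generalisations are due to Queff\'elec~\cite{Qu87}, Allouche and Liardet~\cite{AL91}, Frank~\cite{Fr03}, Chan, Grimm and Short~\cite{CGS}, and Frank and Ma\~nibo~\cite{FM}. They all have constant length. Baake, G\"ahler and Ma\~nibo~\cite[Section~3.5]{BGM} point out that no example is known outside the class of constant-length substitutions and their topological conjugates; see also the introduction of Bufetov and Solomyak~\cite{BS22}. For irrational inflation factors, the available results go the other way: they give criteria for singular spectrum and verify them on families of examples~\cite{BFGR,BGM,BS22}. A natural candidate, the twisted silver mean substitution of Baake and G\"ahler~\cite{BG16}, also turns out to be singular.

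In this article we settle the existence problem: there are primitive substitutions with an irrational inflation factor and a Lebesgue component. The inflation factor may or may not be a Pisot number, its degree may be arbitrarily large, and the system may be weakly mixing. As in~\cite{FM}, each of our letters consists of a \emph{type} and a \emph{spin}, the latter being a root of unity.

Our starting point is the combinatorial proof by Marcovici, Stoll and Tahay~\cite{MST} that generalised Rudin--Shapiro sequences in base $k$ are uncorrelated. They locate the highest digit at which $n$ and $n+r$ differ, and let the next digit vary. This gives a \emph{fibre} of $k$ integers, on which a difference matrix produces exact cancellation. For a general substitution, the next digit is the type of the smallest substituted block containing both positions. Changing this type may alter the distance between the two positions, and different types have different frequencies. We deal with the first difficulty by taking all images to be intervals of one fixed ordering of the types. We deal with the second by putting weights into the difference condition. Irrational weights can then be cancelled by sums of roots of unity, as in the identity $1+\sqrt2\,\omega^3+\omega^6=0$ for $\omega=e^{\ii\pi/4}$.

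Two other earlier ideas are used. The passage from complementary polynomials to a square-root bound is the classical one of Golay, Shapiro and Rudin, see~\cite{Ru59}. To make a shift weakly mixing we insert a spacer, as Chacon did~\cite{Ch69}. Among general measure-preserving transformations, weakly mixing examples with a Lebesgue component of finite multiplicity were constructed by Ageev~\cite{Ag89}.

\section{Definitions and statement of the results}

We write $e(t)=e^{2\pi\ii t}$, $\Sigma_k=\{0,\ldots,k-1\}$ and $\Z_k=\Z/k\Z$. The group of $q$th roots of unity is denoted by $\UU_q$.

\subsection{Substitutions and their spectrum}

A substitution $\sigma$ on a finite alphabet $Q$ is \emph{primitive} if, for some $n$, every word $\sigma^n(a)$ contains every letter. Its inflation factor $\lambda$ is the Perron--Frobenius eigenvalue of its incidence matrix. We always have $\lambda>1$ below, and $|\sigma^n(a)|\asymp\lambda^n$ for each letter $a$. A word is \emph{legal} if it occurs in some $\sigma^n(a)$. Let $X_\sigma\subset Q^\Z$ be the set of sequences all of whose finite subwords are legal. The shift $S$ on $X_\sigma$ has a unique invariant probability measure $\nu$, and this measure has full support~\cite[Chapter~5]{Qu10}.

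The letter frequencies form an eigenvector of the incidence matrix for $\lambda$. If $\lambda$ is irrational, they are therefore not all rational, and $X_\sigma$ is aperiodic.

The shift has a \emph{Lebesgue component of multiplicity at least $m$} if there are non-zero functions $\varphi_1,\ldots,\varphi_m\in L^2(\nu)$ such that all the $\varphi_j\circ S^r$, for $1\le j\le m$ and $r\in\Z$, are pairwise orthogonal.

Given lengths $\ell_a>0$ for $a\in Q$, the \emph{tiling flow} is the suspension of $(X_\sigma,S,\nu)$ under the roof function $x\mapsto\ell_{x_0}$. It is \emph{self-similar} if the total length of $\sigma(a)$ is $\lambda\ell_a$ for every $a$. It has a Lebesgue component if some square-integrable function has a spectral measure equivalent to Lebesgue measure on $\R$.

\subsection{Weighted difference matrices and Rudin--Shapiro substitutions}

\begin{definition}\label{def:wdm}
Let $A$ be a finite set and let $w,w'\in(0,\infty)^A$. A \emph{weighted difference matrix from $w$ to $w'$} is a matrix $C=(C_{hj})_{h,j\in A}$ with entries in $\UU_q\cup\{0\}$, given together with a total order on $A$, such that:
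\begin{itemize}
\item[(I)] for each $h\in A$, the set $I_h=\{j: C_{hj}\ne0\}$ is a non-empty interval of $A$;
\item[(D)] for all $i,j\in A$,
$$\sum_{h\in A}w_h\,C_{hj}\overline{C_{hi}}=
\begin{cases}w'_j&\text{if } i=j,\\ 0&\text{if } i\neq j.\end{cases}$$
\end{itemize}
\end{definition}

Such a matrix defines a substitution $\sigma_C$ on $A\times\UU_q$. If $I_h=\{j_1<\cdots<j_m\}$, we set
$$\sigma_C(h,z)=(j_1,zC_{hj_1})\cdots(j_m,zC_{hj_m}).$$
We call $h$ the type and $z$ the spin of the letter $(h,z)$.

\begin{definition}\label{def:rs}
A \emph{weighted Rudin--Shapiro substitution} is a composition $\sigma=\sigma_{C_d}\circ\cdots\circ\sigma_{C_1}$ with the following properties.
\begin{itemize}
\item Each $C_l$ is a weighted difference matrix on $A$ from $w^{(l-1)}$ to $w^{(l)}$, where $w^{(0)}=w$ and $w^{(d)}=\lambda w$ for some $\lambda>1$. The order on $A$ may depend on $l$.
\item The substitution induced by $\sigma$ on the types is primitive.
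\item There is a type $o$ such that $\sigma(o,1)$ begins with $(o,1)$.
\end{itemize}
We always restrict $\sigma$ to the set $Q$ of letters occurring in the words $\sigma^n(o,1)$.
\end{definition}

Lemma~\ref{lem:prim} will show that $\sigma$ is primitive on $Q$, with inflation factor $\lambda$.

\begin{example}[Constant length]
Let $q\geq2$, and let $f:\Sigma_k\times\Sigma_k\to\Z_q$ be a difference matrix with $f(0,0)=0$: for $i\neq j$, the map $h\mapsto f(j,h)-f(i,h)$ takes all values equally often. Then $C_{hj}=e(f(j,h)/q)$ is a weighted difference matrix from $(1,\ldots,1)$ to $(k,\ldots,k)$, and $\sigma_C$ is the substitution of~\cite{MST}. For $k=q=2$ and $f(j,h)=jh$, it is the Rudin--Shapiro substitution.
\end{example}

\begin{example}[Inflation factor $2+\sqrt2$]\label{ex:main}
Let $A=\Sigma_4$ with its usual order, let $\omega=e(1/8)$, and set
$$C=\begin{pmatrix}
1&1&1&1\\
1&\omega^3&\omega^5&0\\
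0&\omega^5&\omega^3&1\\
1&\omega^6&\omega^2&\omega^4
\end{pmatrix},\qquad w=(1,\sqrt2,\sqrt2,1).$$
Condition (I) is clear. Denote by $s_{ij}$ the sum in (D). Since $\sqrt2\,\omega^3=-1+\ii$ and $\sqrt2\,\omega^5=-1-\ii$, we have
\begin{align*}
s_{01}=s_{13}&=1+\sqrt2\,\omega^3+\omega^6=0, & s_{03}&=1+\omega^4=0,\\
s_{02}=s_{23}&=1+\sqrt2\,\omega^5+\omega^2=0, & s_{12}&=1+\sqrt2\,(\omega^2+\omega^6)+\omega^4=0,\\
s_{00}=s_{33}&=2+\sqrt2, & s_{11}=s_{22}&=2+2\sqrt2.
\end{align*}
Thus $C$ is a weighted difference matrix from $w$ to $(2+\sqrt2)\,w$. Writing $j_g$ for the letter $(j,\omega^g)$, with $g\in\Z_8$, the substitution $\rho=\sigma_C$ reads
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho(0_g)&=0_g\,1_g\,2_g\,3_g, &\qquad \rho(1_g)&=0_g\,1_{g+3}\,2_{g+5},\\
\rho(2_g)&=1_{g+5}\,2_{g+3}\,3_g, & \rho(3_g)&=0_g\,1_{g+6}\,2_{g+2}\,3_{g+4}.
\end{aligned}
\end{equation}
Every word $\rho^2(j_g)$ contains all four types, so $\rho$ is a weighted Rudin--Shapiro substitution with $o=0$. As $1_{g+3}$ occurs in $\rho(1_g)$, all the spins appear, and $Q$ has $32$ letters. The fixed point begins with
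$$0_0\,1_0\,2_0\,3_0\;\,0_0\,1_3\,2_5\;\,1_5\,2_3\,3_0\;\,0_0\,1_6\,2_2\,3_4\;\cdots$$
\end{example}

\subsection{Main results}

\begin{theorem}\label{thm:main1}
Let $\sigma$ be a weighted Rudin--Shapiro substitution with set of types $A$, and let $(j_n,u_n)_{n\ge0}$ be its fixed point beginning with $(o,1)$. Give the types arbitrary lengths $\ell_j>0$, and put $t_n=\ell_{j_0}+\cdots+\ell_{j_{n-1}}$.
\begin{itemize}
\item[(a)] For every real $r\ne0$,
$$\lim_{N\to\infty}\frac1N\sum_{\substack{0\le m,n<N\\ t_n-t_m=r}}u_n\overline{u_m}=0.$$
\item[(b)] The shift on $X_\sigma$ has a Lebesgue component of multiplicity at least $|A|$, and the tiling flow has a Lebesgue component.
\item[(c)] There is a constant $K$, depending only on $\sigma$, such that for all $N\ge1$,
$$\sup_{\theta\in\R}\Big|\sum_{n=0}^{N-1}u_n\,e(\theta t_n)\Big|\le K\sqrt N.$$
\end{itemize}
\end{theorem}

With all lengths equal to $1$, part (a) says that $\frac1N\sum_{n<N}u_{n+r}\overline{u_n}\to0$ for every integer $r\ge1$. For general lengths, it says that the autocorrelation of the Dirac comb $\sum u_n\delta_{t_n}$ is concentrated at the origin. Its diffraction measure is thus a positive multiple of Lebesgue measure. Applying the theorem to Example~\ref{ex:main} gives the following.

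\begin{corollary}\label{cor:main}
The primitive substitution~\eqref{eq:rho} has inflation factor $2+\sqrt2$. Its shift and its self-similar tiling flow both have a Lebesgue component.
\end{corollary}

\begin{remark}
For a primitive substitution of constant length, all words have rational frequencies, so all clopen sets have rational measure. Hence $X_\rho$ is not topologically conjugate to a system of constant length.
\end{remark}

The next theorem gives a stronger separation. Every primitive system of constant length with more than one point has an eigenvalue different from $1$~\cite{De78}, and so cannot be a measurable factor of a weakly mixing system.

\begin{theorem}\label{thm:main2}
There is a primitive substitution on $48$ letters, with inflation factor $2+\sqrt2$, whose shift is weakly mixing and has a Lebesgue component.
\end{theorem}

Our last result concerns the numbers $\lambda$ that can occur.

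\begin{theorem}\label{thm:main3}
\leavevmode
\begin{itemize}
\item[(a)] The inflation factor of a weighted Rudin--Shapiro substitution with spins in $\UU_q$ belongs to $\Q(\cos(2\pi/q))$. In particular, it is an integer if $q\in\{2,3,4,6\}$.
\item[(b)] Let $s\geq1$ and let $D_1,\ldots,D_s$ be positive integers that are not squares. There is a weighted Rudin--Shapiro substitution whose inflation factor satisfies
$$\Q(\lambda)=\Q\big(\sqrt{D_1},\ldots,\sqrt{D_s}\big),$$
and whose self-similar tiling flow is weakly mixing and has a Lebesgue component.
\end{itemize}
\end{theorem}

Part (a) explains the eighth roots of unity in Example~\ref{ex:main}: with spins $\pm1$, the construction can only give integer inflation factors.

\section{Correlations of order 2 of weighted Rudin--Shapiro substitutions}

This section contains the proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}. We first obtain an exact identity for finite words, and then pass to the limit by unique ergodicity.

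\subsection{Primitivity and existence of the correlations}

\begin{lemma}\label{lem:prim}
A weighted Rudin--Shapiro substitution is primitive on $Q$, its inflation factor is the number $\lambda$ of Definition~\ref{def:rs}, and $Q$ contains letters of every type.
\end{lemma}

\begin{proof}
Draw an arrow $a\to b$ when $b$ occurs in $\sigma(a)$. Multiplying all spins by a constant maps walks to walks. By primitivity on types, from any letter one can reach a letter of any prescribed type. In particular, every type occurs in $Q$.

Let $b\in Q$. Take a walk from $(o,1)$ to $b$, and extend it to a letter $(o,z)$. Follow it by its multiples by $z,z^2,\ldots,z^{q-1}$. The resulting walk ends at $(o,1)$. The graph on $Q$ is therefore strongly connected. It has a loop at $(o,1)$, so $\sigma$ is primitive.

Let $M_{hj}$ be the number of letters of type $j$ in $\sigma(h,1)$. The case $i=j$ of (D), applied to $C_1,\ldots,C_d$ in turn, gives $wM=\lambda w$. As $w$ is positive, $\lambda$ is the Perron--Frobenius eigenvalue of $M$. Hence $|\sigma^n(h,z)|\asymp\lambda^n$, which identifies the inflation factor.
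\end{proof}

The self-similar tile lengths depend only on the types, since they are given by the positive right eigenvector of $M$. They are thus covered by Theorem~\ref{thm:main1}.

A \emph{patch} of length $\ell>0$ is a finitely supported function $P:[0,\ell)\to\CC$, extended by zero to $\R$. Its autocorrelation is
$$\gamma_P(r)=\sum_{t\in\R}P(t+r)\overline{P(t)}\qquad(r\in\R).$$
Suppose that a patch $P_a$ of length $\ell_a$ is attached to each letter $a$ of a primitive substitution $\sigma$. For a word $V$, let $P[V]$ be the patch obtained by placing the patches of its letters end to end. For $x\in X_\sigma$, define $P[x]:\R\to\CC$ in the same way, with the patch of $x_0$ starting at $0$. We set
$$\Phi_r(x)=\sum_{0\le t<\ell_{x_0}}P[x](t+r)\,\overline{P[x](t)},\qquad \Gamma(r)=\int\Phi_r\,d\nu.$$

\begin{lemma}\label{lem:limit}
For fixed $r$, we have $\gamma_{P[V]}(r)/|V|\to\Gamma(r)$ as the length of the legal word $V$ tends to infinity.

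Moreover, let $(w_h)$ be a finite family of positive numbers, and let $V_{n,h}$ be legal words with $|V_{n,h}|\to\infty$ for each $h$. If $\sum_hw_h\gamma_{P[V_{n,h}]}(r)=0$ for all $n$, then $\Gamma(r)=0$.
\end{lemma}

\begin{proof}
The function $\Phi_r$ depends on finitely many coordinates. If $V=x_0\cdots x_{N-1}$ with $x\in X_\sigma$, then $\gamma_{P[V]}(r)=\sum_{n<N}\Phi_r(S^nx)+O(1)$, with an error independent of $V$. The first assertion follows from the uniform convergence of Birkhoff averages in a uniquely ergodic system.

For the second, divide the hypothesis by $\sum_hw_h|V_{n,h}|$. This expresses $0$ as a convex combination of finitely many numbers that all tend to $\Gamma(r)$.
\end{proof}

\subsection{Fibre of a pair of points}

From now on, given a family $P=(P_j)_{j\in A}$ of patches indexed by the types, we attach the patch $zP_j$ to the letter $(j,z)$. The lengths of the $P_j$ are arbitrary.

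\begin{proposition}\label{prop:fibre}
Let $C$ be a weighted difference matrix from $w$ to $w'$. For every family $P$ and every $r\in\R$,
$$\sum_{h\in A}w_h\,\gamma_{P[\sigma_C(h,1)]}(r)=\sum_{j\in A}w'_j\,\gamma_{P_j}(r).$$
\end{proposition}

\begin{proof}
Let $\ell_j$ be the length of $P_j$, and put $y_j=\sum_{i<j}\ell_i$. By (I), for $j\in I_h$, the copy of $P_j$ in $P[\sigma_C(h,1)]$ starts at $y_j-y_{\min I_h}$. In other words, the patches can be aligned in columns. For Example~\ref{ex:main}, this gives
$$\begin{array}{l|cccc}
h=0&P_0&P_1&P_2&P_3\\
h=1&P_0&\omega^3P_1&\omega^5P_2&\\
h=2&&\omega^5P_1&\omega^3P_2&P_3\\
h=3&P_0&\omega^6P_1&\omega^2P_2&\omega^4P_3
\end{array}$$

An ordered pair of points in the support of $P[\sigma_C(h,1)]$ is described by a tuple $(h;i,s;j,t)$, where $i,j\in I_h$, and where $s$ and $t$ lie in the supports of $P_i$ and $P_j$. We define the \emph{fibre} of this pair as the set of all pairs with the same $(i,s;j,t)$. Only the type $h$ varies in a fibre.

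The signed distance between the two points is $y_j-y_i+t-s$, which does not depend on $h$. The left-hand side of the identity is thus a sum over whole fibres. The contribution of one fibre is
$$P_j(t)\overline{P_i(s)}\,\sum_{h\in A}w_h\,C_{hj}\overline{C_{hi}}.$$
By (D), it vanishes if $i\ne j$. If $i=j$, it equals $w'_jP_j(t)\overline{P_j(s)}$, and the distance is $t-s$. These remaining contributions add up to the right-hand side.
\end{proof}

\begin{corollary}\label{cor:iter}
For a weighted Rudin--Shapiro substitution $\sigma$, every family $P$, every $n\geq0$ and every $r\in\R$,
$$\sum_{h\in A}w_h\,\gamma_{P[\sigma^n(h,1)]}(r)=\lambda^n\sum_{j\in A}w_j\,\gamma_{P_j}(r).$$
\end{corollary}

\begin{proof}
If $P'_h=P[\sigma_C(h,1)]$, then $P[\sigma_C(V)]=P'[V]$ for every word $V$. Applying Proposition~\ref{prop:fibre} to $C_d,\ldots,C_1$ in turn gives the case $n=1$. The general case follows by induction, using the family $(P[\sigma(h,1)])_{h\in A}$.
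\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}

Fix $c\in\CC^A$, and let $P_j$ be the patch of length $\ell_j$ equal to $c_j$ at $0$ and to zero elsewhere. For $r\ne0$, the right-hand side in Corollary~\ref{cor:iter} vanishes. For each $h$, choose $z_h$ with $(h,z_h)\in Q$. The word $\sigma^n(h,z_h)$ is legal, and its patch has the same autocorrelation as that of $\sigma^n(h,1)$. Lemma~\ref{lem:limit} therefore gives
\begin{equation}\label{eq:zero}
\Gamma(r)=0\qquad\text{for all } r\ne0.
\end{equation}

\emph{Part (a).} Take $c_j=1$ for all $j$. The sum in (a) is $\gamma_{P[V]}(r)$, where $V$ is the prefix of length $N$ of the fixed point. We conclude by Lemma~\ref{lem:limit} and~\eqref{eq:zero}.

\smallskip
\emph{Part (b).} Let $\varphi_j(x)$ be the spin of $x_0$ if $x_0$ has type $j$, and $0$ otherwise. These functions are non-zero in $L^2(\nu)$ by Lemma~\ref{lem:prim}, and their supports are disjoint. For unit lengths and a non-zero integer $r$, equation~\eqref{eq:zero} reads
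$$\sum_{i,j\in A}c_j\overline{c_i}\,\langle\varphi_j\circ S^r,\varphi_i\rangle=0.$$
This holds for every $c\in\CC^A$, so each inner product vanishes by polarisation. This proves the assertion on the shift.

The tiling flow $(T_t)$ acts on $\{(x,s):0\le s<\ell_{x_0}\}$ and preserves the measure $\delta\,d\nu\,ds$, where $\delta>0$ is a normalising constant. Write $u_n(x)$ for the spin of $x_n$, and $t_n(x)$ for the left endpoint of its tile when $t_0(x)=0$. Let $\psi$ be the indicator function of $[0,\min_j\ell_j)$, and put $\Psi(x,s)=u_0(x)\psi(s)$. Then
$$\Psi(T_t(x,s))=\sum_{n\in\Z}u_n(x)\,\psi(s+t-t_n(x)).$$
Taking $c_j=1$ for all $j$ and using~\eqref{eq:zero}, we obtain
$$\langle\Psi\circ T_t,\Psi\rangle=\delta\sum_{r}\Gamma(r)\int\psi(s+t-r)\psi(s)\,ds=\delta\int\psi(s+t)\psi(s)\,ds.$$
Here $r$ runs over the possible values of the $t_n(x)$, and only finitely many of them contribute for a given $t$. The spectral measure of $\Psi$ thus has density $\delta|\widehat\psi|^2$, which is positive almost everywhere.

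\smallskip
\emph{Part (c).} Keep $c_j=1$, and write $E_\theta(V)=\sum_tP[V](t)\,e(\theta t)$. Multiplying the identity of Corollary~\ref{cor:iter} by $e(\theta r)$ and summing over $r$ gives
$$\sum_{h\in A}w_h\,\big|E_\theta(\sigma^n(h,1))\big|^2=\lambda^n\sum_{j\in A}w_j.$$
Hence $|E_\theta(\sigma^n(a))|\le K_1\lambda^{n/2}$ for every letter $a$, where $K_1$ depends only on $w$.

Choose $n$ with $|\sigma^n(o,1)|\le N<|\sigma^{n+1}(o,1)|$. The prefix $V$ of length $N$ of the fixed point can be written as $\sigma^n(V_n)\cdots\sigma(V_1)V_0$, where each $V_l$ is a possibly empty prefix of the image of a letter. With $L=\max_a|\sigma(a)|$, the triangle inequality gives
$$|E_\theta(V)|\le LK_1\sum_{l=0}^n\lambda^{l/2}.$$
This is $O(\sqrt N)$, because $\lambda^n=O(N)$. \qed

\subsection{Proof of Theorem~\ref{thm:main2}}

We modify $\rho$ so that one blank position is added to the block of type $0$ at each level. On the letters $j_g$, with $j\in\Sigma_6$ and $g\in\Z_8$, define
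\begin{align*}
\tau(0_g)&=0_g\,1_g\,2_g\,4_g\,5_g, & \tau(1_g)&=0_g\,1_{g+3}\,2_{g+5},\\
\tau(2_g)&=1_{g+5}\,2_{g+3}\,3_g, & \tau(3_g)&=0_g\,1_{g+6}\,2_{g+2}\,3_{g+4},\\
\tau(4_g)&=0_g\,1_{g+6}, & \tau(5_g)&=2_{g+2}\,4_{g+4}\,5_{g+4}.
\end{align*}
The graph of the types is strongly connected, and $\tau$ commutes with translations of $g$. Moreover, $1_{g+3}$ occurs in $\tau(1_g)$, and $0_0$ occurs in $\tau(0_0)$. So $\tau$ is primitive on the $48$ letters.

Put $\varphi(j_g)=\omega^g$ for $j\le4$ and $\varphi(5_g)=0$. To each letter $a$ we attach the patch $P_a$ of length $1$ equal to $\varphi(a)$ at $0$ and to zero elsewhere. We call the zero patch of length $1$ a \emph{blank}.

\begin{lemma}\label{lem:blank}
For all $n\ge0$ and $g\in\Z_8$, the patch $P[\tau^n(4_g5_g)]$ is $P[\tau^n(3_g)]$ followed by one blank.
\end{lemma}

\begin{proof}
This is clear for $n=0$. With $V=0_g1_{g+6}2_{g+2}$, we have $\tau(3_g)=V3_{g+4}$ and $\tau(4_g5_g)=V4_{g+4}5_{g+4}$. Applying $\tau^n$ to these words gives the induction step.
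\end{proof}

\emph{The Lebesgue component.} For $h\in\Sigma_4$, let $W^{(n)}_h=P[\tau^n(h_0)]$. Comparing $\tau$ with~\eqref{eq:rho} and using Lemma~\ref{lem:blank}, we find
\begin{equation}\label{eq:W}
W^{(n+1)}_h=W^{(n)}[\rho(h_0)],\quad\text{followed by one blank if } h=0.
\end{equation}
A final blank does not change the autocorrelation. Since Proposition~\ref{prop:fibre} allows patches of any lengths, it applies at every level, with the matrix and weights of Example~\ref{ex:main}. For $r\neq0$, this gives
$$\sum_{h\in\Sigma_4}w_h\,\gamma_{W^{(n)}_h}(r)=(2+\sqrt2)^n\sum_{h\in\Sigma_4}w_h\,\gamma_{W^{(0)}_h}(r)=0.$$
By Lemma~\ref{lem:limit}, the shifts of the non-zero function $x\mapsto\varphi(x_0)$ are pairwise orthogonal.

\smallskip
\emph{The inflation factor.} By~\eqref{eq:W}, the patch $W_0^{(n)}$ has exactly $|\rho^n(0_0)|$ non-zero values. Each letter of type $5$ in $\tau^n(0_0)$ immediately follows a letter of type $4$. Thus
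$$|\rho^n(0_0)|\le|\tau^n(0_0)|\le2\,|\rho^n(0_0)|,$$
and the inflation factor of $\tau$ is $2+\sqrt2$. In particular, $X_\tau$ is aperiodic.

\smallskip
\emph{Weak mixing.} Call a non-empty word a \emph{return word} if it becomes a legal word when its first letter is appended to it. We use the following consequence of Host's theorem~\cite{Ho86}; see also~\cite{FMN}. Let $\tau$ be a primitive aperiodic substitution that is injective on letters, and let $\zeta$ be an eigenvalue of its shift on $L^2(\nu)$. Then there is $p\geq1$ such that $\zeta^{|\tau^{pn}(V)|}\to1$ for every return word $V$.

The words $0_01_0$ and $2_04_0$ occur in $\tau(0_0)$. Their images contain $4_05_00_0$ and $3_00_0$ respectively, so these two words are legal. Applying $\tau$ once more shows that $V=\tau(3_0)$ and $V'=\tau(4_05_0)$ are return words, since both begin with $0_0$, as does $\tau(0_0)$. By Lemma~\ref{lem:blank},
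$$|\tau^n(V')|=|\tau^n(V)|+1\qquad\text{for all } n.$$
Every eigenvalue $\zeta$ therefore equals $1$. The shift is ergodic, so it is weakly mixing. \qed

\section{Weighted Rudin--Shapiro substitutions with other inflation factors}

To prove Theorem~\ref{thm:main3}, we need weighted difference matrices whose weights lie in a prescribed real quadratic field. We obtain them from a plane rotation, multiplied on both sides by unitary matrices that spread its entries evenly over intervals.

\subsection{Four unitary matrices}

Call a matrix \emph{flat} if it is a positive multiple of a matrix whose entries are all roots of unity. For $m\ge1$, the function $\chi(x)=e\big(x(x+m)/(2m)\big)$ is well defined on $\Z_m$. Consider the flat unitary matrices
$$F_m=m^{-1/2}\big(e(xy/m)\big)_{x,y\in\Z_m},\qquad G_m=F_m\,\diag(\chi).$$
It is a standard fact that $G_mF_m$ is flat as well. Indeed, the relation $\chi(z+x)=\chi(z)\chi(x)e(zx/m)$ gives
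$$(G_mF_m)_{xy}=\frac{\overline{\chi(x+y)}}{m}\sum_{z\in\Z_m}\chi(z),$$
and the Gauss sum $\sum_z\chi(z)$ equals $\sqrt m\,e((1-m)/8)$ by the reciprocity formula~\cite[Theorem~1.2.2]{BEW}. We denote by $\Pi_m$ the permutation matrix of $x\mapsto x+1$ on $\Z_m$.

Fix $k\ge1$, and put $n=k(k+1)$ and $B=\Sigma_n\times\Z_k\times\Z_{k+1}$. We view a matrix indexed by $B$ as an array of blocks of size $n\times n$, the blocks being indexed by $p,p'\in\Sigma_n$. Define $R$ and $R'$ by
\begin{align*}
R_{pp'}&=\frac{e(pp'/k)}{\sqrt k}\;\Pi_k^{\,p}\otimes F_{k+1}
&&\text{if }\Big\lfloor \frac pk\Big\rfloor=\Big\lfloor\frac{p'}k\Big\rfloor,\\
R'_{pp'}&=\frac{e(pp'/(k+1))}{\sqrt{k+1}}\;F_k\otimes\Pi_{k+1}^{\,p}
&&\text{if }\Big\lfloor\frac p{k+1}\Big\rfloor=\Big\lfloor\frac{p'}{k+1}\Big\rfloor,
\end{align*}
all other blocks being zero. We also set
$$H=F_n\otimes \mathrm{Id}_k\otimes \mathrm{Id}_{k+1},\qquad Z=\mathrm{Id}_n\otimes G_k\otimes G_{k+1}.$$

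\begin{lemma}\label{lem:flat}
The matrices $R,R',H,Z$ are unitary, and they have the following properties.
\begin{itemize}
\item[(i)] The matrices $HR$ and $HR'$ are flat, with entries of squared modulus $1/n^2$.
\item[(ii)] The non-zero blocks of $ZR$ and $ZR'$ are in the same positions as those of $R$ and $R'$. These blocks are flat, with entries of squared modulus $1/(kn)$ and $1/((k+1)n)$ respectively.
\end{itemize}
\end{lemma}

\begin{proof}
Unitarity is clear for $H$ and $Z$. We treat $R$; for $R'$, exchange the roles of $k$ and $k+1$. The matrix $R$ is the product of two unitary matrices. The first is block-diagonal, with blocks $\Pi_k^{\,p}\otimes F_{k+1}$. The second is $(F_k\oplus\cdots\oplus F_k)\otimes\mathrm{Id}_n$, with $k+1$ summands.

The block of $HR$ in position $(a,p')$ is
$$\frac1{\sqrt{nk}}\Bigg(\sum_{p\,:\,\lfloor p/k\rfloor=\lfloor p'/k\rfloor}e\Big(\frac{ap}n+\frac{pp'}k\Big)\,\Pi_k^{\,p}\Bigg)\otimes F_{k+1}.$$
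Here $p$ runs over $k$ consecutive integers, so each entry of the matrix in parentheses receives exactly one term. That matrix thus consists of roots of unity, and (i) follows.

A non-zero block of $ZR$ is a root of unity times $k^{-1/2}(G_k\Pi_k^{\,p})\otimes(G_{k+1}F_{k+1})$. Both factors of this tensor product are flat and unitary, which gives (ii).
\end{proof}

\subsection{Quadratic inflation factors and their products}

\begin{proposition}\label{prop:quad}
For $k\ge1$ and $n=k(k+1)$, there is a weighted Rudin--Shapiro substitution with inflation factor
$$\lambda_k=nk\,\big(k+1+\sqrt n\big).$$
\end{proposition}

\begin{proof}
Let $\kappa=\sqrt{(k+1)/k}$, so that $\lambda_k=n^2(1+\kappa)/\kappa$. Choose $\alpha,\beta>0$ with $\alpha^2=\kappa/(1+\kappa)$ and $\beta^2=1/(1+\kappa)$. Let $A=A_0\sqcup A_1$ be the union of two copies of $B$. The matrix
$$U=\begin{pmatrix}\alpha HR&-\beta HR'\\ \beta ZR&\alpha ZR'\end{pmatrix}
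=\begin{pmatrix}H&0\\0&Z\end{pmatrix}
\begin{pmatrix}\alpha\,\mathrm{Id}&-\beta\,\mathrm{Id}\\ \beta\,\mathrm{Id}&\alpha\,\mathrm{Id}\end{pmatrix}
\begin{pmatrix}R&0\\0&R'\end{pmatrix},$$
indexed by $A$, is unitary. By Lemma~\ref{lem:flat}, the squared moduli of the non-zero entries in its four quarters are
\begin{equation}\label{eq:moduli}
\frac1{n^2}\begin{pmatrix}\alpha^2&\beta^2\\ (k+1)\beta^2&k\alpha^2\end{pmatrix}
=\frac1{\lambda_k}\begin{pmatrix}1&1/\kappa\\ k\kappa&k\end{pmatrix}.
\end{equation}
Define weights by $w=v=1$ on $A_0$, and by $w=\kappa$ and $v=k\kappa$ on $A_1$. Then~\eqref{eq:moduli} says that $|U_{hj}|^2=v_h/(\lambda_kw_j)$ whenever $U_{hj}\ne0$. By flatness, the numbers
$$C_{hj}=\sqrt{\lambda_kw_j/v_h}\;U_{hj}$$
are zero or roots of unity. Since $U$ is unitary, $C$ satisfies (D) from $v$ to $\lambda_kw$.

We now check (I). For $0\le a\le k$, let $J_a$ be the set of elements of $A_0$ whose first coordinate $p$ satisfies $\lfloor p/k\rfloor=a$. For $0\le b<k$, let $J'_b$ be the set of elements of $A_1$ with $\lfloor p/(k+1)\rfloor=b$. Order $A$ so that
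$$J_0<J'_0<J_1<J'_1<\cdots<J'_{k-1}<J_k.$$
A row indexed by $A_0$ has support $A$. A row indexed by an element of $A_1$ with first coordinate $p$ has support $J_a\cup J'_b$, where $a=\lfloor p/k\rfloor$ and $b=\lfloor p/(k+1)\rfloor$. We have
$$bk\le p\le b(k+1)+k<(b+2)k,$$
so $a\in\{b,b+1\}$, and this support is an interval.

It remains to pass from $w$ to $v$. Split $A_1$, which has $n^2$ elements, into groups of size $k$. Let $C'$ be the direct sum of the identity on $A_0$ and of one copy of $\sqrt k\,F_k$ on each group. With any order for which the groups are intervals, $C'$ is a weighted difference matrix from $w$ to $v$.

Let $o\in A_0$ be the least element for the order attached to $C$. Multiplying row $o$ of $C$ by a root of unity preserves (I) and (D), so we may assume that $C_{oo}=1$. Choose $q$ so that $\UU_q$ contains all non-zero entries of $C$ and $C'$, and set $\sigma=\sigma_C\circ\sigma_{C'}$. Then $\sigma(o,1)$ begins with $(o,1)$. The image of any type contains a type in $A_0$, and the image of a type in $A_0$ contains all types. Hence $\sigma$ is primitive on types, and it satisfies Definition~\ref{def:rs}.
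\end{proof}

\begin{lemma}\label{lem:prod}
The set of inflation factors of weighted Rudin--Shapiro substitutions is closed under multiplication.
\end{lemma}

\begin{proof}
Let $\sigma$ be given by $C_1,\ldots,C_d$ on $A$, and let $\tilde\sigma$ be given by $\tilde C_1,\ldots,\tilde C_{\tilde d}$ on $\tilde A$. We may use a common value of $q$. On $A\times\tilde A$, consider the sequence
$$C_1\otimes\mathrm{Id},\ \ldots,\ C_d\otimes\mathrm{Id},\ \mathrm{Id}\otimes\tilde C_1,\ \ldots,\ \mathrm{Id}\otimes\tilde C_{\tilde d}.$$
Each of these matrices is a direct sum of copies of a weighted difference matrix. It satisfies (I) when the copies are ordered one after another. The first $d$ matrices satisfy (D) along a chain of weights from $w\otimes\tilde w$ to $\lambda\,w\otimes\tilde w$, and the others continue this chain to $\lambda\tilde\lambda\,w\otimes\tilde w$.

The incidence matrix of the composition on types is a tensor product of two primitive matrices, so it is primitive. Finally, the image of $((o,\tilde o),1)$ begins with that letter.
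\end{proof}

\subsection{Proof of Theorem~\ref{thm:main3}}

\emph{Part (a).} Condition (D) for $C_l$ reads $C_l^*\diag(w^{(l-1)})\,C_l=\diag(w^{(l)})$. Taking determinants and multiplying over $l$, we get
$$\lambda^{|A|}=\prod_{l=1}^d|\det C_l|^2\in\Q(e(1/q))\cap\R=\Q(\cos(2\pi/q)).$$
Any conjugate of $\lambda$ over this field therefore has modulus $\lambda$. It is also an eigenvalue of the primitive integer matrix $M$ of Lemma~\ref{lem:prim}, so it equals $\lambda$ by the Perron--Frobenius theorem. Thus $\lambda\in\Q(\cos(2\pi/q))$. For $q\in\{2,3,4,6\}$ this field is $\Q$, and a rational algebraic integer is an integer.

\smallskip
\emph{Part (b).} For each $i$, Pell's equation $x^2-4D_iy^2=1$ has a solution in positive integers. Then $x=2k_i+1$ with $k_i\geq1$, and $k_i(k_i+1)=D_iy^2$. So $\lambda_{k_i}$ generates $\Q(\sqrt{D_i})$. By Proposition~\ref{prop:quad} and Lemma~\ref{lem:prod}, the product
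$$\lambda=\lambda_{k_1}\cdots\lambda_{k_s}$$
is the inflation factor of a weighted Rudin--Shapiro substitution.

For $n=k(k+1)$ we have $\sqrt n<k+\frac12$. The conjugate $\lambda_k'=nk(k+1-\sqrt n)$ of $\lambda_k$ therefore satisfies
$$1\le nk/2<\lambda'_k<\lambda_k.$$
A non-trivial automorphism of the Galois extension $\Q(\sqrt{D_1},\ldots,\sqrt{D_s})$ replaces at least one factor $\lambda_{k_i}$ by $\lambda'_{k_i}$, and fixes the factors it does not replace. It thus sends $\lambda$ into the interval $(1,\lambda)$. It follows that $\lambda$ generates this field, and that it is irrational and not a Pisot number.

By a theorem of Solomyak~\cite{So97}, the self-similar tiling flow of a primitive aperiodic substitution is weakly mixing whenever its inflation factor is not a Pisot number. The Lebesgue component is given by Theorem~\ref{thm:main1}. \qed

\section{Extensions and open questions}

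\subsection{Higher dimensions}

Take a weighted Rudin--Shapiro substitution with its self-similar lengths. The product of $d$ copies of its tiling is a self-similar tiling of $\R^d$ by boxes, with the same linear inflation factor. Give the corner $(t_{n_1},\ldots,t_{n_d})$ the weight $u_{n_1}\cdots u_{n_d}$. The correlation sum over a cube, for a displacement $(r_1,\ldots,r_d)$, is then the product of $d$ one-dimensional sums. By Theorem~\ref{thm:main1}(a), its normalised limit vanishes unless all the $r_i$ are zero. So in every dimension there are self-similar tilings with an irrational inflation factor and a weighting of the tiles whose diffraction is a positive multiple of Lebesgue measure.

\subsection{Which inflation factors are possible?}

The two parts of Theorem~\ref{thm:main3} leave a gap: the field $\Q(\lambda)$ must be real and abelian, but we have only realised the multiquadratic fields. Moreover, the restriction is proved only for the substitutions of Definition~\ref{def:rs}.

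\begin{open}
Is every real abelian number field generated by the inflation factor of a weighted Rudin--Shapiro substitution? Is $\Q(\lambda)$ abelian for every primitive substitution with an absolutely continuous component?
\end{open}

None of our inflation factors is an algebraic unit, whereas those of the Fibonacci, Penrose and Ammann--Beenker tilings are units.

\begin{open}
Can a primitive substitution whose inflation factor is a unit, such as the golden ratio, have a Lebesgue component?
\end{open}

\end{document}
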